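\documentclass[preprint,12pt]{elsarticle}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Res}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Exact onset of chaotic hopping in a Duffing--Holmes--type circuit: antiperiodic orbits of every odd period and unbounded multistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The piecewise-linear model of the Duffing--Holmes analog circuit is analyzed without any expansion in the damping or the drive. For every underdamped circuit, every frequency, and amplitudes below the diode voltage, the first homoclinic tangency of the central saddle orbit is found in closed form. Below this threshold, a trajectory that returns once to the same well can never leave it. Above it, every sequence of visits to the two wells occurs. In an explicit band of damping and frequency, stable antiperiodic orbits of every odd period $n\ge3$ are shown to be born at exactly determined amplitudes, and there are amplitudes at which infinitely many antiperiodic attractors coexist. For stronger drives, an explicit region is obtained in which the topological entropy exceeds $0.764$ per cycle. Together, these results establish a chaotic invariant set of the model at each of the operating points quoted in a recent experiment.
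\end{abstract}

\begin{keyword}
Duffing--Holmes oscillator \sep piecewise-linear circuit \sep homoclinic tangency \sep antiperiodicity \sep multistability
\end{keyword}
\end{frontmatter}

\section{Introduction}

Piecewise-linear circuits are among the few chaotic systems that are accessible both to precise measurement and to exact analysis, as the double-scroll family illustrates \cite{chua}. A particularly simple driven example is the Duffing--Holmes circuit of Tama\v{s}evi\v{c}i\=ut\.e \textit{et al.}\ \cite{tama}. Gargiulo \textit{et al.}\ recently measured its response over the amplitude--frequency plane and reported chaos, coexisting attractors, and antiperiodic orbits of periods 3, 5 and 7 \cite{exp}. For the cubic oscillator, Marti and Leonel then traced the odd periods to the half-period symmetry studied by Swift and Wiesenfeld \cite{swift}, and computed the antiperiodic windows and their basins numerically \cite{ml1,ml2}.

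Since the work of Holmes \cite{holmes}, analytical thresholds for chaos in double-well oscillators have mostly come from the Melnikov method, which also applies to piecewise-linear forces \cite{gjata}. It requires damping and forcing to be sufficiently small, without saying how small, and so cannot certify a given operating point. Away from that limit, horseshoes have been located numerically for the cubic equation \cite{cheng} and by shooting for a different Duffing equation \cite{ai}. The closest exact results are those of Shaw and Rand, who found explicit subharmonic and homoclinic bifurcation conditions for a linear inverted pendulum between rigid barriers \cite{shawrand}. Their impacts are instantaneous. In the circuit, each visit to a well lasts an unknown time, fixed by transcendental matching conditions of the kind used in \cite{shawholmes}.

These studies leave open where erratic hopping between the wells begins in the circuit model, whether the periods 3, 5, 7 continue indefinitely, and how many attractors can coexist at the actual damping.

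In this work, these three questions are answered. The key observation is that the linearized dynamics depends only on the switching times. At a bifurcation the duration of a visit is therefore known in advance, and the matching conditions reduce to a Melnikov-type integral with no remainder. Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} presents the results, and Section~\ref{sec:concl} discusses their scope. The estimates for strong drives are collected in the Appendix. No measurement or simulation is reported, and all decimal constants are evaluations of elementary functions.

\section{The Duffing--Holmes circuit: model and matching conditions}
\label{sec:model}

\subsection{Circuit model}

Let $u=V_C/V^*$ be the capacitor voltage in units of the diode threshold. With time in units of $\sqrt{LC}$, the model of \cite{tama,exp} reads
\begin{equation}
\ddot u+b\dot u+u=2\,\mathrm{sat}(u)+\alpha\sin\omega t,\qquad b=R\sqrt{C/L},\quad \alpha=A/V^*,
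\label{eq:model}
\end{equation}
where $\mathrm{sat}(u)=\max(-1,\min(1,u))$. Throughout, $0<b<2$ and $\alpha,\omega>0$. An \emph{excursion} is a maximal time interval on which $|u|>1$. The sign of $u$ on it identifies the well visited. The intervals between excursions are called \emph{gaps}. Set $\Omega=\sqrt{1-b^2/4}$ and
\[
\gamma=\frac b{2\Omega},\quad \nu=\frac\omega\Omega,\quad \kappa=\sqrt{1+2\gamma^2},\quad
\ell=\frac\pi2+\arctan\kappa,\quad \rho=\frac{\alpha}{|1+\omega^2+ib\omega|}.
\]
Note that $\cos\ell=-\kappa\sin\ell$. From now on $\Omega t$ is used as time, so the drive has period $T=2\tau$ with $\tau=\pi/\nu$.

If $\rho<1$, then after a shift of the time origin $u_0=\rho\cos\nu t$ is a solution without excursions, called the \emph{saddle orbit}. The variable $y=e^{\gamma t}(u-u_0)$ obeys
\begin{equation}
y''=\kappa^2y-(1+\kappa^2)\left[(y-W)_+-(-y-\overline W)_+\right],
\label{eq:y}
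\end{equation}
where $x_+=\max(x,0)$ and
\[
W=e^{\gamma t}w,\qquad w=1-\rho\cos\nu t,\qquad \overline W=e^{\gamma t}(1+\rho\cos\nu t).
\]
This is an undamped particle between two receding elastic walls, $W$ and $-\overline W$. In a gap $y''=\kappa^2y$. On a positive excursion the \emph{outer equation} $y''+y=(1+\kappa^2)W$ holds. In terms of $v=y-W$ it becomes
\begin{equation}
v''+v=g,\qquad g=\kappa^2W-W''=(1+\gamma^2)e^{\gamma t}\left[1-\alpha\cos(\nu t-\psi)\right],
\label{eq:g}
\end{equation}
with $\psi=\arctan[2\gamma\nu/(1+\gamma^2+\nu^2)]$. The abbreviation $P_\pm=\kappa W\pm W'$ is used below.

\subsection{Symmetry and antiperiodicity}

If $u(t)$ is a solution, so is $-u(t+\tau)$. It therefore suffices to analyze positive excursions. The stroboscopic map is $G^2$, where $G$ sends $(u,u')(0)$ to $-(u,u')(\tau)$ \cite{swift}. An orbit of $G$ of odd minimal period $n$ is an antiperiodic solution of minimal period $nT$, meaning that $u(t+nT/2)=-u(t)$.

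The saddle orbit is a fixed point of $G$ with multipliers $-e^{(\pm\kappa-\gamma)\tau}$, whose product is less than one, and $G$ is affine near it. Near an orbit that crosses the walls transversally, $G$ is analytic in the state and the parameters, provided the phase of the section avoids the crossing times.

\subsection{Matching conditions}

A \emph{candidate} is built by choosing disjoint time intervals, each with a sign. In the gaps between them one solves $y''=\kappa^2y$, with $y$ on the corresponding wall at each finite end and $y\to0$ at an infinite end. For a positive interval $[s,t]$, write the resulting slopes as
\[
y'(s)=\kappa W(s)+\eps_-,\qquad y'(t)=-\kappa W(t)-\eps_+ .
\]
The same notation is used for true excursions. For any $\varphi$ with $\varphi''=-\varphi$, define
\begin{equation}
\Res(\varphi)=(1+\kappa^2)\int_s^tW\varphi-\big[y'\varphi-W\varphi'\big]_s^t=\int_s^tg\varphi-\big[v'\varphi\big]_s^t .
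\label{eq:res}
\end{equation}
By Green's identity, a solution of the outer equation joins the two adjacent gaps in a $C^1$ manner exactly when $\Res$ vanishes for two independent $\varphi$. A candidate matched in this way solves Eq.~\eqref{eq:y} if it is \emph{admissible}, that is, strictly between the walls inside the gaps and strictly beyond the chosen wall inside the intervals.

\begin{lemma}\label{lem:adm}
Let $\alpha<1$. Then $P_\pm>0$, and every excursion lasts longer than $\pi$. A matched candidate whose intervals have lengths in $(0,2\pi)$ is admissible and crosses the walls transversally.
\end{lemma}

\begin{proof}
Here $g>0$, so $P_\pm(t)=\int_0^\infty e^{-\kappa r}g(t\pm r)\,dr>0$. If $v(s)=0$ and $v'(s)\ge0$, then
\begin{equation}
v(r)=v'(s)\sin(r-s)+\int_s^rg(x)\sin(r-x)\,dx
\label{eq:duh}
\end{equation}
is positive for $0<r-s\le\pi$. The same holds backward from $t$. This gives the bound on the duration.

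In a gap of a candidate, $V=W-y$ satisfies $\kappa^2V-V''=g>0$. It is nonnegative at finite ends and positive near infinite ones. By the maximum principle, $V>0$ inside, and $V'\ne0$ at an end where $V=0$. The lower wall is treated in the same way. Finally, every point of $(s,t)$ is within $\pi$ of an end, so $v>0$ there.
\end{proof}

\section{Results and discussion}
\label{sec:results}

An exact bifurcation function is derived first. It yields the onset of hopping and then the antiperiodic windows. Drives above the diode voltage are treated next, and the results are finally placed in the measured parameter plane.

\subsection{An exact bifurcation function}

For odd $n$, an \emph{$n$-orbit} is a solution with $u(t+n\tau)=-u(t)$ and one excursion per time $n\tau$. Its minimal period is $nT$. An \emph{$\infty$-orbit} is a solution homoclinic to $u_0$ with a single excursion.

For $n=\infty$ put $\ell_\pm=\ell$. For finite $n$ put $\delta=\pi-\ell$, and suppose that $\pi/2<\ell_-\le\ell_+\le\ell$ solve
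\begin{equation}
\sin(\ell-\ell_\pm)=e^{\mp\gamma n\tau-\kappa d}\sin(\ell_\mp-\delta),\qquad d=n\tau-\ell_+-\ell_->0 .
\label{eq:ell}
\end{equation}
These equations do not involve the amplitude. Define
\begin{equation}
H_n(p)=\int_{-\ell_-}^{\ell_+}e^{pr}\sin r\,dr,\qquad
\alpha_n=|1+\omega^2+ib\omega|\,\frac{H_n(\gamma)}{|H_n(\gamma+i\nu)|}.
\label{eq:alphan}
\end{equation}
Since $\ell_-\le\ell_+<\pi$, one has $H_n(\gamma)>0$. The bifurcation function is
\begin{equation}
M(c)=\int_{-\ell_-}^{\ell_+}W(c+r)\sin r\,dr=e^{\gamma c}\left[H_n(\gamma)-\rho\,\mathrm{Re}\big(e^{i\nu c}H_n(\gamma+i\nu)\big)\right].
\label{eq:M}
\end{equation}
It is positive for $\alpha<\alpha_n$, has double zeros for $\alpha=\alpha_n$, and changes sign for $\alpha>\alpha_n$.

\begin{lemma}\label{lem:bif}
Suppose $\alpha_n<1$. For every $\alpha\in(\alpha_n,1)$ there is an $n$-orbit whose excursions have duration in $(\pi,\ell_++\ell_-)$. At $\alpha=\alpha_n$ there is one with duration $\ell_++\ell_-$. For $n=\infty$, the latter is a quadratic homoclinic tangency that unfolds generically with $\alpha$. For finite $n$, it is a nondegenerate saddle-node, which produces an asymptotically stable $n$-orbit for $\alpha$ slightly above $\alpha_n$.
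\end{lemma}

\begin{proof}
\emph{Existence.} Consider the candidate with positive interval $[s,t]$ of length $D\in[\pi,\ell_++\ell_-]$, extended for finite $n$ by $y(r+n\tau)=-e^{\gamma n\tau}y(r)$.

First let $D=\ell_++\ell_-$ and write $[s,t]=[c-\ell_-,c+\ell_+]$. Take $\varphi=\sin(r-c)$ on $[s,t]$ and continue it into the gaps as a $C^1$ solution of $\varphi''=\kappa^2\varphi$. On $[s,t]$,
\[
\kappa\varphi\pm\varphi'=\sqrt{1+\kappa^2}\,\sin(r-c\pm\delta),
\]
and a gap of length $d$ multiplies these quantities by $e^{\pm\kappa d}$. Hence Eq.~\eqref{eq:ell} says exactly that $\varphi$ extends with $\varphi(r+n\tau)=-e^{-\gamma n\tau}\varphi(r)$. For $n=\infty$, $\varphi$ decays in both directions.

The quantities $y'\varphi-y\varphi'$ and $y'\varphi'-\kappa^2y\varphi$ are constant in each gap. They are $n\tau$-periodic for finite $n$ and zero in the gaps for $n=\infty$. Each therefore takes the same value at $s$ and at $t$, and Eq.~\eqref{eq:res} gives
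\begin{equation}
\begin{aligned}
\Res(\varphi)&=(1+\kappa^2)M(c),\\
\Res(\varphi')&=(1+\kappa^2)\Big(\int_s^tW\varphi'-[W\varphi]_s^t\Big)=-(1+\kappa^2)M'(c).
\end{aligned}
\label{eq:exact}
\end{equation}
A double zero of $M$ thus gives a matched candidate at $\alpha=\alpha_n$.

For $\alpha>\alpha_n$, consider the vector $e^{-\gamma s}\big(\Res(\sin(r-s)),\Res(\cos(r-s))\big)$. It is continuous in $(s,D)$ and $T$-periodic in $s$. For $D=\ell_++\ell_-$ it traces an ellipse around the origin, by Eqs.~\eqref{eq:M} and \eqref{eq:exact}. For $D=\pi$ its first component is $e^{-\gamma s}\int_s^t g(r)\sin(r-s)\,dr>0$, so its winding number is zero. It must therefore vanish at an intermediate $D$. Lemma~\ref{lem:adm} gives admissibility in all cases.

\emph{Nondegeneracy.} Let $\alpha=\alpha_n$. The function $\varphi$ solves the variational equation of \eqref{eq:y}. That equation is symmetric about $(s+t)/2$, so $\xi(r)=\varphi(s+t-r)$ solves it too. For $n=\infty$, $\xi$ decays in both directions, so the invariant manifolds are tangent. For finite $n$, $\xi(r+n\tau)=-e^{\gamma n\tau}\xi(r)$. Hence $G^n$ has the multiplier $1$, the other being $e^{-2\gamma n\tau}<1$. The corresponding left eigenvector is the Wronskian with $\varphi$.

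Change $\rho$ by $\mu$, and change the data just before $s$ by $a(\xi,\xi')$. Let $\eta$ be the resulting change in $y$, let $\zeta=\eta-\mu\,\partial_\rho W$, and let $\mathbf 1$ be the indicator of $[s,t]$. Near $[s,t]$,
\[
(\eta'\varphi-\eta\varphi')'=(1+\kappa^2)\,\varphi\,\big[\mu\mathbf 1\,\partial_\rho W-\{(v+\zeta)_+-v_+-\mathbf 1\zeta\}\big].
\]
The term in braces is supported near $s$ and $t$, and near each its integral is $\zeta^2/(2|v'|)$ up to third order. The Wronskian therefore increases by $1+\kappa^2$ times
\begin{equation}
\mu\,\partial_\rho M-\tfrac12Ka^2+O(|a|^3+|a\mu|+\mu^2),\qquad
K=\frac{\varphi(s)\xi(s)^2}{|v'(s)|}+\frac{\varphi(t)\xi(t)^2}{|v'(t)|}.
\label{eq:nf}
\end{equation}
Now $\xi(s)=\varphi(t)>0$ and $\xi(t)=\varphi(s)<0$. Moreover, $\Res(\varphi)=0$ gives
\[
|v'(s)|\varphi(s)+|v'(t)|\varphi(t)=-\int_s^tg\varphi=M''(c)-\kappa^2M(c)=\nu^2e^{\gamma c}H_n(\gamma).
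\]
Consequently
\[
K=\frac{\varphi(s)\varphi(t)}{|v'(s)v'(t)|}\,\nu^2e^{\gamma c}H_n(\gamma)<0,\qquad
\partial_\rho M=-e^{\gamma c}|H_n(\gamma+i\nu)|<0 .
\]

For $n=\infty$, the parameter $a$ runs along the unstable line $y'=\kappa y$, and \eqref{eq:nf} is a nonzero multiple of the final offset from the stable line $y'=-\kappa y$. The tangency is thus quadratic and unfolds generically. For finite $n$, \eqref{eq:nf} is, up to a constant factor, the left eigenvector applied to the displacement under $G^n$. The saddle-node conditions \cite{gh} therefore hold, with two orbits for $\mu>0$. One of them is stable, because the second multiplier lies in $(0,1)$.
\end{proof}

\subsection{Onset of chaotic hopping}

Integration gives $H_\infty(p)=2\sin\ell\,N(p)/(p^2+1)$, where $N(p)=p\cosh p\ell+\kappa\sinh p\ell$. Hence $\alpha_\infty$ equals
\begin{equation}
\boxed{\;\alpha_c=|1+\omega^2+ib\omega|\;|1-\omega^2+ib\omega|\;\frac{N(\gamma)}{|N(\gamma+i\nu)|}\;}
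\label{eq:ac}
\end{equation}
The denominator never vanishes: $N(p)=0$ means $e^{2p\ell}=(\kappa-p)/(\kappa+p)$, which is impossible for $\mathrm{Re}\,p>0$.

Lemma~\ref{lem:bif} concerns orbits with one excursion. The following theorem shows that $\alpha_c$ is a threshold for all trajectories, whatever the number and length of their excursions.

\begin{theorem}\label{th:onset}
Let $0<b<2$, $\omega>0$ and $0<\alpha<1$.
\begin{enumerate}
\item[(a)] If $\alpha\le\alpha_c$, then after two consecutive excursions of the same sign, all later excursions have that sign. If $\alpha<\alpha_c$, the saddle orbit has no homoclinic orbit.
\item[(b)] If $\alpha=\alpha_c$, it has a quadratic homoclinic tangency that unfolds generically.
\item[(c)] If $\alpha>\alpha_c$, it has a transverse homoclinic orbit. The topological entropy is positive, and every bi-infinite sequence of signs is the sequence of excursions of a bounded solution.
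\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $M\ge0$, with $n=\infty$. In the gap after a positive excursion ending at $t$,
\[
y=W(t)e^{-\kappa(r-t)}-\frac{\eps_+}\kappa\sinh\kappa(r-t).
\]
Thus $\eps_+>0$ if the next excursion is negative, and $\eps_+=0$ if there is no further excursion. The main step is the following claim:

\emph{If $\eps_+>0$, or if $\eps_+=0$ and $\alpha<\alpha_c$, then the excursion has a predecessor, and the predecessor has the opposite sign.}

Let $s\ge-\infty$ be the start of the excursion. Continue $y$ from the excursion to all times as a solution $\hat y$ of the outer equation. Put $E=\hat y'-\kappa\hat y$ and $s_0=t-2\ell$. Green's identity with $\sin(r-t+\ell)$ on $[s_0,t]$ gives
\[
E(s_0)=\eps_++\frac{1+\kappa^2}{\sin\ell}\,M(t-\ell)>0 .
\]
With $v=\hat y-W$, one also has
\[
E'+\kappa E=-(1+\kappa^2)v,\qquad v'-\kappa v=E+P_-,\qquad E''+E=-(1+\kappa^2)P_- .
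\]

Suppose $s\le s_0$. The first identity gives $E\ge E(s_0)$ on $(s,s_0]$. The second then gives $(e^{-\kappa r}v)'\ge e^{-\kappa r}E(s_0)$ there, which is incompatible with $v>0$ on a half-line. Hence $s$ is finite and $\eps_-=E(s)>0$.

Suppose instead $s>s_0$. By Lemma~\ref{lem:adm}, $x=s-s_0<2\ell-\pi<\ell$. Since $E(s)=\eps_-$ and $E'(s)=-\kappa\eps_-$, the third identity gives
\[
0<E(s_0)=\eps_-(\cos x+\kappa\sin x)-(1+\kappa^2)\int_{s_0}^sP_-(r)\sin(r-s_0)\,dr .
\]
The integral and the factor $\cos x+\kappa\sin x$ are positive, so again $\eps_->0$.

In both cases $v'(s)=\eps_-+P_-(s)>0$, and in the gap before $s$
\[
y=W(s)e^{-\kappa(s-r)}-\frac{\eps_-}\kappa\sinh\kappa(s-r).
\]
This function stays below $W(r)$, because $P_->0$ makes $e^{-\kappa r}W$ decreasing. It tends to $-\infty$ as $r\to-\infty$, so it crosses the lower wall. The claim follows.

The claim excludes the patterns $(+,+,-)$ and $(-,-,+)$, which is the first assertion. If $\alpha<\alpha_c$, it applies to the last excursion of a homoclinic orbit and then to each predecessor in turn. This produces infinitely many past excursions, each longer than $\pi$, and contradicts convergence to $u_0$ as $t\to-\infty$.

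(b) This is contained in Lemma~\ref{lem:bif}.

(c) Lemma~\ref{lem:bif} gives a homoclinic orbit with duration $D\in(\pi,2\ell)$. The variational solution decaying in the past is proportional to $\sin(r-s+\delta)$ on the excursion. It decays in the future only if $\sin(D+2\delta)=0$, that is, $D\equiv2\ell\pmod\pi$. This fails because $2\ell-\pi<\pi$, so the orbit is transverse.

By the Smale--Birkhoff theorem \cite{gh}, the entropy is positive, and for every sufficiently widely spaced set of integers $j$ some orbit of $G$ shadows the copies of the homoclinic orbit shifted by those $j$. Each copy contributes one excursion, of sign $(-1)^j$, and the parities can be chosen freely.
\end{proof}

As $b\to0$, Eq.~\eqref{eq:ac} reduces to the Melnikov estimate
\[
\alpha_c\sim\frac b2\Big(1+\frac{3\pi}4\Big)\frac{|1-\omega^4|}{|\omega\cos(3\pi\omega/4)+\sin(3\pi\omega/4)|}
\]
wherever the denominator is nonzero. Theorem~\ref{th:onset} replaces this asymptotic criterion by a necessary and sufficient condition at finite damping.

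\subsection{Antiperiodicity and multistability}

The remaining results concern the band
\begin{equation}
0<\gamma\le0.05,\qquad \tfrac13\le\nu\le1.26 .
\label{eq:band}
\end{equation}
In this band $\kappa<1.0025$, $\ell<2.3575$, $\tau>2.493$, and
\begin{equation}
\alpha\le1.002\,\rho\,(1+\nu^2).
\label{eq:ar}
\end{equation}

\begin{theorem}\label{th:windows}
Assume \eqref{eq:band}. For every odd $n\ge3$, Eq.~\eqref{eq:ell} has a unique solution in $[\ell-0.1,\ell]^2$. The resulting amplitudes satisfy $\alpha_n<0.6$ and $\alpha_n\to\alpha_c<0.6$. An antiperiodic orbit of minimal period $nT$ exists for every $\alpha\in[\alpha_n,1)$. An asymptotically stable one exists on an open interval of amplitudes with left endpoint $\alpha_n$.
\end{theorem}

\begin{proof}
On the square, $d>0$ and $e^{\gamma n\tau-\kappa d}\le e^{2\ell-0.95n\tau}<0.092$. Solving Eq.~\eqref{eq:ell} for the $\ell_\pm$ on its left side therefore maps the square into itself, with Lipschitz constant below $0.3$ in the maximum norm. The unique fixed point tends to $(\ell,\ell)$ as $n\to\infty$. Combining the two equations gives
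\[
\sin^2\ell_+-\sin^2\ell=e^{-2\gamma n\tau}(\sin^2\ell_--\sin^2\ell),
\]
so $\ell_-\le\ell_+$. For finite or infinite $n$,
\[
H_n(\gamma)=2\int_0^{\ell_-}\sinh\gamma r\,\sin r\,dr+\int_{\ell_-}^{\ell_+}e^{\gamma r}\sin r\,dr<0.24+0.09 .
\]
Here $\sinh\gamma r\le0.0502\,r$ and $\int_0^\ell r\sin r\,dr<2.376$ were used, and the last integrand is below $0.9$. Since $\nu\ell<\pi$,
\[
\mathrm{Im}\,H_n(\gamma+i\nu)\ge2\int_0^{\pi/2}\sin\nu r\,\sin r\,dr\ge0.58\,(1+\nu^2).
\]
Indeed, the middle expression equals $2\nu\cos(\pi\nu/2)/(1-\nu^2)$, is concave in $\nu$, and exceeds $0.649$ and $1.70$ at the two ends of the band. Thus $\alpha_n\le1.002\times0.33/0.58<0.6$, and Lemma~\ref{lem:bif} applies.
\end{proof}

The exact tangency also gives access to classical results. Let a smooth family of surface diffeomorphisms generically unfold a quadratic homoclinic tangency of a dissipative, smoothly linearizable saddle fixed point. Then:
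\begin{enumerate}
\item[(i)] for every large $m$ there is an open parameter interval with a sink of minimal period $m$, and these intervals converge to the tangency value \cite{gs,pt};
\item[(ii)] arbitrarily near that value there are intervals in which generically unfolding quadratic tangencies of the same saddle occur densely \cite{newhouse,robinson,pt};
\item[(iii)] strange attractors occur for a set of parameters of positive measure \cite{mv}.
\end{enumerate}
These constructions take place in a small neighborhood of the saddle and the tangent orbit, where $G$ is analytic.

\begin{corollary}\label{cor}
Fix $b$ and $\omega$ with $\alpha_c<1$, for instance in the band \eqref{eq:band}. Arbitrarily near $\alpha_c$ there are intervals in which, for a residual set of amplitudes, infinitely many asymptotically stable antiperiodic orbits coexist. Strange attractors occur for a set of amplitudes of positive measure.
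\end{corollary}

\begin{proof}
By Theorem~\ref{th:onset}(b), statements (i)--(iii) apply to $G$. Take an interval from (ii) and apply (i) at each of its tangencies. For every $m$, the amplitudes with a sink of odd period greater than $m$ then form an open dense subset. Intersecting these subsets gives the first assertion. The second is (iii).
\end{proof}

\subsection{Drives above the diode voltage}

For $\alpha>1$ the function $g$ changes sign and Lemma~\ref{lem:adm} is no longer available. A direct construction then gives a quantitative result. Let $\chi=1.4655\ldots$ be the real root of $\chi^3=\chi^2+1$.

\begin{theorem}\label{th:strong}
Assume \eqref{eq:band}, $\alpha\ge1$ and $\rho\le0.89$. Let $J$ be any set of integers whose distinct elements differ by at least $3$. There is a bounded solution with exactly one excursion for each $j\in J$ and no others. That excursion contains $j\tau$ and has sign $(-1)^j$. If $J+n=J$, the solution can be chosen with $u(t+n\tau)=(-1)^nu(t)$. Consequently:
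\begin{enumerate}
\item[(a)] every sequence of signs occurs, and the stroboscopic map has topological entropy at least $2\ln\chi>0.764$;
\item[(b)] antiperiodic orbits of minimal period $nT$ exist for every odd $n$, and their number is at least $(1+o(1))\chi^n/n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The solutions are constructed in the Appendix. It is also shown there that $(-1)^ju(j\tau)\le1-\eta_0$ for $j\notin J$, with $\eta_0>0$ independent of $J$. For $j\in J$ the same quantity exceeds $1$. Sets that differ at $j$ thus give orbits of $G$ that are $\eta_0$-separated at step $j$.

All these orbits lie in the compact global attractor, which exists because Eq.~\eqref{eq:model} is a damped linear oscillator with bounded input. The number of allowed patterns of length $m$ satisfies $p_m=p_{m-1}+p_{m-3}$, so the entropy of $G$ is at least $\ln\chi$. A spacing of $3$ changes the well and a spacing of $4$ repeats it. This proves (a).

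For (b), take $u_0$ if $n=1$ and $J=n\mathbb Z$ if $n\ge3$. The number of sets $J$ of minimal period $n$ is $(1+o(1))\chi^n$, and each orbit accounts for $n$ of them.
\end{proof}

\subsection{Parameter-space diagram}

The values $R=20~\Omega$, $L=22.3$~mH, $C=470$~nF and $V^*=0.50$~V of \cite{exp} give $b=0.0918$, $\gamma=0.046$ and $\nu=f/(1553~\mathrm{Hz})$. The band \eqref{eq:band} thus contains all frequencies from $520$ to $1950$~Hz. At each of them, as long as $\rho\le0.89$, arbitrary hopping sequences occur if and only if $A>\alpha_cV^*$. In the same range, antiperiodic orbits of all odd periods coexist once $A\ge0.30$~V.

Table~\ref{tab} lists the operating points quoted in \cite{exp}. All lie in the region where a chaotic invariant set has been established. This remains true for the diode value $0.58$~V tabulated there. Theorem~\ref{th:strong} also covers the sweep at $A=0.6065$~V from $940$ to $1950$~Hz. On the sweep at $1304$~Hz, erratic hopping becomes possible at $66$~mV and remains so at least up to $0.75$~V.

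\begin{table}[h]
\centering
\caption{Operating points of \cite{exp} and the results that apply to them.}
\label{tab}
\begin{tabular}{lcccccc}
\toprule
Observed regime & $A$ (V) & $f$ (Hz) & $\alpha$ & $\alpha_c$ & $\rho$ & Theorem\\
\midrule
Period 1 & 0.155 & 940 & 0.310 & 0.12 & 0.227 & \ref{th:onset}(c)\\
Period 2 & 0.512 & 1276 & 1.024 & 0.13 & 0.611 & \ref{th:strong}\\
Period 3 & 0.554 & 1514 & 1.108 & 0.15 & 0.568 & \ref{th:strong}\\
Chaos & 1.037 & 1794 & 2.074 & 0.19 & 0.889 & \ref{th:strong}\\
Coexistence & 0.6065 & 1946 & 1.213 & 0.22 & 0.472 & \ref{th:strong}\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions and perspectives}
\label{sec:concl}

The onset of erratic hopping in the piecewise-linear Duffing--Holmes model has been determined exactly, at finite damping. The three observed antiperiodic periods have been extended to all odd periods, with a stable window for each $n\ge3$ whose starting amplitude is given by Eqs.~\eqref{eq:ell} and \eqref{eq:alphan}. At the damping of the experiment, the number of coexisting attractors can be infinite. A chaotic invariant set is present even at the operating points where the measured response is periodic.

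These statements concern the ideal-diode model. The chaotic sets of Theorems~\ref{th:onset} and \ref{th:strong} are not claimed to be attracting, so it has not been proved that the attractor seen at $1794$~Hz is strange. The stable orbits constructed here need not be the particular ones recorded in \cite{exp}, and their windows and basins may be too small to resolve. Theorem~\ref{th:onset}(a) does not exclude chaos confined to one well. Natural next steps are to determine the widths of the windows and to treat $\rho>1$, where the saddle orbit itself switches the diodes.

\section*{Appendix: Construction of the solutions of Theorem~\ref{th:strong}}

Take $\sigma=\pi/2$ if both $\nu\ge1.1$ and $\rho\ge0.78$, and $\sigma=2\pi/3$ otherwise. For $j\in J$, choose the interval $[j\tau+s_j,\,j\tau+t_j]$ with sign $(-1)^j$, where $-s_j$ and $t_j$ lie in $[0,\sigma]$.

By symmetry it suffices to examine $j=0$. Time reversal exchanges the two ends of the interval and replaces $e^{\gamma r}w$ by $e^{-\gamma r}w$. The estimates on the ends are therefore made for both choices $W=e^{\pm\gamma r}w$. The function $w$ is even and increasing on $[0,\tau]$, and $\sigma<\tau$.

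\subsection*{Interaction between neighbors}

Let a neighboring element of $J$ be $m\ge3$ steps away. Let the facing endpoints lie at distances $r\le\sigma$ and $x\ge m\tau-\sigma$ from the origin, with wall heights $W$ and $W^\sharp$. The gap has length $d=x-r>3.29$, and solving $y''=\kappa^2y$ in it gives
\begin{equation}
\eps=\kappa\,\frac{We^{-\kappa d}-(-1)^mW^\sharp}{\sinh\kappa d}.
\label{eq:eps}
\end{equation}
Both heights are at most $e^{0.05x}w(\sigma)$, so $|\eps|\le2.1\,w(\sigma)e^{r-0.95x}$. A negative value requires $m\ge4$. Hence
\begin{equation}
-0.0012\,w(\sigma)e^r\le\eps\le0.013\,w(\sigma)e^r .
\label{eq:epsb}
\end{equation}
If there is no neighbor on that side, $\eps=0$.

\subsection*{Matching}

Take $\varphi=(\sin r-\kappa\cos r)/(1+\kappa^2)$. Then $\Res(\varphi)=F(s,t)+\eps_+\varphi(t)+\eps_-\varphi(s)$, where
\[
F(s,t)=\int_s^tW(r)(\sin r-\kappa\cos r)\,dr-W(s)\cos s+W(t)\,\frac{2\kappa\sin t-(\kappa^2-1)\cos t}{1+\kappa^2}.
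\]
One has $\partial_sF=P_-(s)\cos s$, and $P_->0$ on $[-\tau,0]$. Thus $F$ decreases in $s$ for $s<-\pi/2$ and increases for $s>-\pi/2$. Also,
\[
-2.41\le e^{|s|}\varphi(s)<0\ \text{ on }[-\sigma,0],\qquad \varphi(0)\ge-\tfrac12,\qquad 0<e^\sigma\varphi(\sigma)\le5.6 .
\]
By Eq.~\eqref{eq:epsb}, the two $\eps$ terms sum to at most $0.004\,w(\sigma)$ when $t=0$, and to at least $-0.04\,w(\sigma)$ when $t=\sigma$.

\emph{The face $t=0$.} The maximum of $F(s,0)$ is attained at $s=0$ or, if $\sigma=2\pi/3$, possibly at $s=-\sigma$. In the first case, $F(0,0)\le-(1-\rho)\le-0.11$. In the second, $w(r)/r^2$ is decreasing, so $W(-r)\ge0.9\,(r/\sigma)^2W(-\sigma)$ on $[0,\sigma]$. Since $\int_0^\sigma(r/\sigma)^2(\sin r+\kappa\cos r)\,dr>0.63$,
\[
F(-\sigma,0)\le(0.5-0.567)\,W(-\sigma)\le-0.06\,w(\sigma).
\]
Hence $\Res(\varphi)<0$ on this face.

\emph{The face $t=\sigma$.} Here $F(s,\sigma)\ge F(-\pi/2,\sigma)$. The part of the integral over $[-\pi/2,\pi/2]$ is at least
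\[
-2\int_0^{\pi/2}\Big(1-\rho+\frac{\rho\nu^2r^2}2\Big)(0.0501\,r\sin r+1.0056\cos r)\,dr\ge-2.112(1-\rho)-0.541\rho\nu^2 .
\]

For $\sigma=2\pi/3$, the rest of the integral is at least $0.57\,w(\pi/2)$ and the boundary term is at least $0.779\,w(\sigma)$. Therefore $\Res(\varphi)\ge\rho K_1-0.803$, where
\[
K_1=2.112-0.57\cos\frac{\pi\nu}2-0.739\cos\frac{2\pi\nu}3-0.541\nu^2 .
\]
The function $-\cos\sqrt x$ is concave on $[0,\pi^2]$, so $K_1$ is concave in $\nu^2$. It exceeds $0.99$ at $\nu=1/3$ and $2.126$ at $\nu=1.26$, so $K_1\ge0.82(1+\nu^2)$. Equation~\eqref{eq:ar} and $\alpha\ge1$ then give $\rho K_1>0.818$.

For $\sigma=\pi/2$, the boundary term is at least $0.924\,w(\sigma)$. Therefore $\Res(\varphi)\ge\rho K_2-1.228$, where
\[
K_2=2.112-0.884\cos\frac{\pi\nu}2-0.541\nu^2 .
\]
This is concave in $\nu^2$ and exceeds $1.595$ at $\nu=1.1$ and at $\nu=1.26$, so $\rho K_2>1.244$. In both cases $\Res(\varphi)>0$ on this face.

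By time reversal, the residual of the independent test function $\varphi(-r)$ is negative at $s=0$ and positive at $s=-\sigma$. Now subtract from each unknown $t_j$ and $-s_j$ its own residual, and truncate the result to $[0,\sigma]$. This defines a self-map of a product of intervals. It is continuous because each residual depends on finitely many unknowns, so it has a fixed point by the Schauder--Tychonoff theorem. As in the Poincar\'e--Miranda theorem, the signs just found exclude the faces. Hence $s_j<0<t_j$ and all residuals vanish. For $n$-periodic $J$, the same argument is applied to $n$-periodic unknowns.

\subsection*{Admissibility in the gaps}

By symmetry it suffices to show that $y<W$ at the interior points of gaps that lie in $[-\tau,\tau]$.

Suppose $0\in J$. On $[t,\tau]$, the function $V=W-y$ satisfies
\[
V'+\kappa V=P_++\eps_+e^{\kappa(r-t)},\qquad P_+\ge0.95(1-\rho)e^{\pm\gamma r}>0.1\,e^{\pm\gamma r}.
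\]
If $\eps_+<0$, then $m\ge4$, and Eq.~\eqref{eq:eps} gives
\[
|\eps_+|e^{\kappa(r-t)}\le2.01\,W^\sharp e^{-\kappa(x-r)}\le3.8\,e^{\pm\gamma r}e^{-0.95(3\tau-\sigma)}<0.03\,e^{\pm\gamma r}.
\]
Thus in all cases $V>0$ on $(t,\tau]$ and $v'(t)<0$. Time reversal gives $V>0$ on $[-\tau,s)$ and $v'(s)>0$.

Suppose $0\notin J$. Every endpoint of a positive interval is then at least $X=2\tau-\sigma$ from the origin. In a gap, $y$ is at most the sum of the decaying exponentials issuing from its positive ends. Hence
\[
u-u_0\le Z(r)=2w(\sigma)e^{-0.95X}\cosh(0.95r).
\]
As functions of $r^2\in[0,\tau^2]$, $Z$ is convex and $w$ is concave. The inequality $Z<w$ therefore need only be checked at $r=\tau$ and at $r=0$. First, $Z(\tau)<0.7\,w(\sigma)<w(\tau)$. Second, $Z(0)$ increases with $\nu$, and $w(0)-Z(0)$ decreases with $\rho$. The worst cases are thus the following three:
\[
\begin{array}{ccccc}
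\sigma&\nu&\rho&Z(0)&w(0)\\ \hline
2\pi/3&1.26&0.78&<0.216&0.22\\
2\pi/3&1.10&0.89&<0.103&0.11\\
\pi/2&1.26&0.89&<0.106&0.11
\end{array}
\]
This proves $y<W$. It also gives $u(0)\le1-\eta_0$ with $\eta_0=0.004$.

\subsection*{Admissibility on the intervals}

On $[-\sigma,\sigma]$ one has $|\nu r-\psi|<\pi$. By Eq.~\eqref{eq:g}, the subset where $g\le0$ is therefore an interval $[p,q]$ containing $\psi/\nu\in[0,0.1]$. Its length is at most $2\arccos(1/\alpha)/\nu$, which is less than $\pi$. This is clear for $\nu\ge1$. For $\nu<1$ it follows from
\[
\alpha\cos(\pi\nu/2)\le(1+\nu^2)(1-\nu^2)<1 .
\]

Since $p-s<\pi$ and $v'(s)>0$, Eq.~\eqref{eq:duh} gives $v>0$ at the points of $(s,t)$ with $r\le p$. In the same way, $v>0$ at those with $r\ge q$. On the remaining interval, $v''+v<0$, the end values are nonnegative, and the length is less than $\pi$. The maximum principle gives $v>0$ there too.

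The matched candidate is therefore a solution with exactly the prescribed excursions. It is bounded because their durations and entry velocities are uniformly bounded. \qed

\end{document}
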